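\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EG}{\mathbf{E}}
\newcommand{\imm}{\mathrm{i}}
\newcommand{\wE}{\mathopen{:}E\mathclose{:}}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of the CLT for Point Vortices]{A Short Proof of the Central Limit Theorem for Gibbs Ensembles of Point Vortices}
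\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{point vortices, central limit theorem, partition function, sine-Gordon transformation}

\begin{document}

\begin{abstract}
Grotto and Romito proved that canonical Gibbs ensembles of point vortices with intensities of order $N^{-1/2}$ converge to the Gaussian energy-enstrophy measures of the 2D Euler equations. We give a short, self-contained proof. The uniform bound on partition functions, which is the difficult step, follows from a single differential inequality along the heat flow, obtained from the inequalities of Bessel and H\"older. The argument allows any signs and any non-negative inverse temperature. It is the same on the torus, on the sphere and, for neutral systems, on any smooth bounded domain, where it removes the restriction to high temperatures or convex domains.
\end{abstract}

\maketitle

\section{Introduction}

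Equilibrium statistical mechanics describes a two-dimensional ideal fluid in two classical ways: by Onsager's point vortices \cite{onsager}, and by the Gaussian ensembles built on energy and enstrophy \cite{kraichnan}. Let $D$ be the torus, the sphere or a bounded planar domain, and let $G$ be the Green function of $-\Delta$. In the first description, $N$ vortices with intensities $\xi_i=\pm(\gamma N)^{-1/2}$ have positions distributed according to
\begin{equation*}
\frac1{Z_{\beta,\gamma,N}}e^{-\beta H}dx_1\cdots dx_N,\qquad H=\sum_{i<j}\xi_i\xi_jG(x_i,x_j),
\end{equation*}
with an additional self-interaction term if $D$ has a boundary. In the second, the vorticity is a Gaussian field with formal density proportional to $\exp(-\frac\beta2\brak{\omega,G\omega}-\frac\gamma2\norm{\omega}_2^2)$. Grotto and Romito \cite{GR} proved that, for $\beta\geq0$, the first ensemble converges to the second as $N\to\infty$, together with its energy and its partition function. Earlier results concerned a smoothed interaction \cite{bpp} or special test functions on a disk \cite{bodineau}.

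The case $\beta=0$ is a classical limit theorem for independent variables. As observed in \cite{GR}, the general case follows from it once one knows that
\begin{equation}\label{goal}
\limsup_{N\to\infty}Z_{\beta,\gamma,N}<\infty\qquad\text{for every }\beta\geq0.
\end{equation}
The proof of \eqref{goal} in \cite{GR} splits $G$ into a smooth potential and a Yukawa potential whose mass grows like a power of $N$. The smooth part is treated by the sine-Gordon transformation and an expansion whose order increases with $\beta/\gamma$. The Yukawa part requires pointwise estimates in each geometry, and a pairing of the vortices into dipoles. This method was developed further in \cite{GRdecay,GLR}.

Bounds like \eqref{goal} have recently been proved by other means for a single species of particles. Delgadino and Gvalani \cite{DG} adapt Nelson's construction of the $\varphi^4_2$ theory. Delgadino, Gvalani and Rosenzweig \cite{DGR} combine a frequency decomposition with exponential inequalities for $U$-statistics. Wang and Zhao \cite{WZ} combine a heat kernel splitting with a Mayer--Penrose expansion. These three works cover all $\beta\geq0$ for repulsive interactions, and the last two include Riesz kernels; see also \cite{DJ} for small $\beta$. With two species there is a further obstacle: opposite vortices attract, and $H$ is not bounded from below.

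In this paper we prove \eqref{goal}, for arbitrary signs, without splitting off a singular remainder and without any expansion. On the torus and the sphere we obtain
\begin{equation*}
Z_{\beta,\gamma,N}\leq e^{8\beta^2/\gamma^2}\qquad\text{whenever }N\geq4\beta/\gamma,
\end{equation*}
and the only geometric input is an upper bound for the heat kernel on the diagonal. This gives a complete proof of the theorem of \cite{GR}. On a bounded domain, where \cite{GR} assumes that $\beta/\gamma<8\pi$ or that the domain is convex, we need neither assumption.

Several ingredients are well known. The sine-Gordon transformation is classical \cite{frohlich,samuel}, and its use for this problem is due to \cite{bpp,GR}. It identifies neutral partition functions with absolute moments of imaginary multiplicative chaos, which are estimated in \cite{JSW} by means of Onsager inequalities. Differentiation along a continuous scale decomposition is the idea behind the flow equations of Brydges and Kennedy \cite{BK}, and the heat kernel regularisation appears in \cite{bpp,GR,WZ}. Our treatment of $\beta=0$ is the usual one for degenerate $U$-statistics \cite{dynkin,flandoli}. The contribution of this paper is the closed differential inequality \eqref{diffineq}, which we have not found in the literature.

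\subsection{Outline and Notation}

Section \ref{sec:torus} contains the whole proof on the torus. The bound \eqref{goal} is obtained in three steps:
\begin{itemize}
\item we regularise $G$ by the heat flow at time $t$, and dominate the partition function, for any signs, by the partition function $\Phi(t)$ of a neutral system;
\item we bound $|\Phi'(t)|$ by $\Phi(t)$ times an integrable function of $t$;
\item we integrate from $t=\infty$, where $\Phi=1$, down to $t=0$.
\end{itemize}
Sections \ref{sec:sphere} and \ref{sec:domain} check that the same proof applies to the sphere and to bounded domains. Section \ref{sec:remarks} discusses why the argument works and where it stops.

Throughout, $dx$ is the uniform probability measure on $D$ and $\brak{f,f'}=\int_Dff'\,dx$; brackets also denote the action of a measure or distribution on a function. We write $Mf=f-\int_Df\,dx$ and $\dot L^2=ML^2(D)$. A kernel and its integral operator with respect to $dx$ have the same name, and $\norm{\cdot}_2$ is the norm of $L^2(D)$ or $L^2(D^2)$. The symbol $\EE_N$ denotes integration against $dx_1\cdots dx_N$. Numbered statements of \cite{GR} refer to the arXiv version.

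\section{The Case of the Torus}\label{sec:torus}

Let $D=\T^2=\R^2/\Z^2$. Enumerate as $(e_k)_{k\geq1}$ the functions $\sqrt2\cos(2\pi p\cdot x)$ and $\sqrt2\sin(2\pi p\cdot x)$, one of each for every pair $\{p,-p\}\subset\Z^2\setminus\{0\}$, in such a way that the eigenvalues $\lambda_k=4\pi^2|p|^2$ are non-decreasing. The zero-average Green function is
\begin{equation}\label{green}
G(x,y)=\sum_{k\geq1}\lambda_k^{-1}e_k(x)e_k(y)\qquad\text{in }L^2(D^2),
\end{equation}
and we have the heat kernel bound
\begin{equation}\label{heat}
\sum_{k\geq1}e^{-\lambda_kt}e_k(x)^2\leq\frac1{4t},\qquad t>0,\ x\in D.
\end{equation}
Indeed, the sum equals $4\theta+4\theta^2$ with $\theta=\sum_{j\geq1}e^{-4\pi^2j^2t}$. The inequality $e^{-y}\leq1/y$ gives $\theta\leq1/(24t)$, comparison with an integral gives $\theta^2\leq1/(16\pi t)$, and $\frac16+\frac1{4\pi}<\frac14$.

\emph{The proofs in the rest of this section use only \eqref{green} and \eqref{heat}, for a real orthonormal sequence $(e_k)$ in $L^2(D)$ and numbers $0<\lambda_1\leq\lambda_2\leq\cdots$.} In order to cover bounded domains later, we do not assume that $e_k$ has zero average, and we set
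\begin{equation*}
\phi_k=Me_k,\qquad G_K(x,y)=\sum_{k\leq K}\lambda_k^{-1}\phi_k(x)\phi_k(y),\qquad G^0=MGM.
\end{equation*}
On the torus, $\phi_k=e_k$ and $G^0=G$.

Integrating \eqref{heat} gives $\sum_ke^{-\lambda_kt}\leq1/(4t)$, and the choice $t=1/\lambda_k$ yields $k/e\leq\lambda_k/4$. Since also $\phi_k^2\leq2e_k^2+2$, we obtain
\begin{equation}\label{spectral}
\lambda_k\geq k,\qquad\sum_{k\geq1}e^{-\lambda_kt}\phi_k(x)^2\leq\frac1t,\qquad\norm{G^0-G_K}_2^2\leq\sum_{k>K}\lambda_k^{-2}\leq\frac1K.
\end{equation}
In particular each $\phi_k$ is bounded. For $s<-1$, let $X^s$ be the Hilbert space of series $\omega=\sum_k\brak{\omega,e_k}e_k$ with $\norm{\omega}^2_{X^s}=\sum_k\lambda_k^s\brak{\omega,e_k}^2<\infty$. On the torus this is the Sobolev space $\dot H^s(\T^2)$.

\subsection{Gibbs Ensembles of Point Vortices}

Fix $\gamma>0$ and $\beta\geq0$. For each $N$ choose arbitrary signs $\sigma_1,\dots,\sigma_N\in\{\pm1\}$, which may depend on $N$, and let $\xi_i=\sigma_i/\sqrt{\gamma N}$. For a symmetric kernel $W$ put
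\begin{equation*}
H[W]=\sum_{1\leq i<j\leq N}\xi_i\xi_jW(x_i,x_j).
\end{equation*}
The Hamiltonian is $H=H[G^0]$. The partition function, the Gibbs measure and the vorticity are
\begin{equation*}
Z_{\beta,\gamma,N}=\EE_Ne^{-\beta H},\qquad d\nu_{\beta,\gamma,N}=\frac{e^{-\beta H}}{Z_{\beta,\gamma,N}}dx_1\cdots dx_N,\qquad\omega^N=\sum_{i=1}^N\xi_i(\delta_{x_i}-1).
\end{equation*}
Corollary \ref{cor:bound} will show that $Z_{\beta,\gamma,N}$ is finite for large $N$.

If $W\in L^2(D^2)$ has zero average in each variable, the terms of $H[W]$ are orthogonal under $\EE_N$. Therefore, by \eqref{spectral},
\begin{equation}\label{isometry}
\EE_N\big(H-H[G_K]\big)^2=\binom N2\frac{\norm{G^0-G_K}_2^2}{\gamma^2N^2}\leq\frac1{2\gamma^2K}.
\end{equation}

\subsection{Gaussian Measures and Renormalised Energy}

The \emph{energy-enstrophy measure} $\mu_{\beta,\gamma}$ is the law of the centred Gaussian field $\omega$ with covariance
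\begin{equation}\label{covariance}
\EE\big[\brak{\omega,f}\brak{\omega,f'}\big]=\brak{Mf,(\gamma+\beta G^0)^{-1}Mf'},\qquad f,f'\in L^2(D).
\end{equation}
On the torus, the modes $\brak{\omega,e_k}$ are independent with variances $\lambda_k/(\beta+\gamma\lambda_k)$, as in \cite{GR}. In general these variances are at most $1/\gamma$, so $\mu_{\beta,\gamma}$ is a measure on $X^s$ for every $s<-1$. The measure $\mu_\gamma=\mu_{0,\gamma}$ is the zero-average white noise. The \emph{renormalised energy} $\wE$ is the limit of the variables
\begin{equation*}
E_K(\omega)=\frac12\sum_{k\leq K}\lambda_k^{-1}\pa{\brak{\omega,e_k}^2-\gamma^{-1}\norm{\phi_k}_2^2},
\end{equation*}
which are centred under $\mu_\gamma$. The next lemma is standard, and we prove it for completeness.

\begin{lem}\label{lem:gaussian}
The sequence $E_K$ converges in $L^2(\mu_\gamma)$ to a limit $\wE$. For every $\beta\geq0$,
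\begin{equation*}
Z_{\beta,\gamma}:=\int e^{-\beta\wE}d\mu_\gamma<\infty,\qquad d\mu_{\beta,\gamma}=Z_{\beta,\gamma}^{-1}\,e^{-\beta\wE}d\mu_\gamma.
\end{equation*}
\end{lem}

\begin{proof}
Let $0\leq J<K$, with $G_0=0$ and $E_0=0$. Diagonalise the finite rank operator $G_K-G_J$ in an orthonormal basis $(\chi_j)$ of $\dot L^2$, with eigenvalues $b_j\geq0$. Under $\mu_\gamma$ the variables $\eta_j=\brak{\omega,\chi_j}$ are independent $N(0,1/\gamma)$, and
\begin{equation*}
E_K-E_J=\frac12\sum_jb_j(\eta_j^2-\gamma^{-1}).
\end{equation*}
This has variance $\norm{G_K-G_J}_2^2/(2\gamma^2)$, so $(E_K)$ is a Cauchy sequence. Taking $J=0$ and integrating one $\eta_j$ at a time, we get
\begin{equation}\label{gausschar}
\int e^{\imm\brak{\omega,f}-\beta E_K}d\mu_\gamma=z_K\exp\pa{-\tfrac12\brak{Mf,(\gamma+\beta G_K)^{-1}Mf}},
\end{equation}
where
\begin{equation*}
\log z_K=\frac12\sum_j\pa{\frac{\beta b_j}\gamma-\log\Big(1+\frac{\beta b_j}\gamma\Big)}\leq\frac{\beta^2}{4\gamma^2}\norm{G_K}_2^2.
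\end{equation*}
Applied to $2\beta$, this shows that $e^{-\beta E_K}$ is bounded in $L^2(\mu_\gamma)$, hence converges to $e^{-\beta\wE}$ in $L^1(\mu_\gamma)$. Since $G_K\to G^0$ in operator norm, we conclude by letting $K\to\infty$ in \eqref{gausschar}.
\end{proof}

We can now state the main result, which is Theorem 2.5 of \cite{GR}.

\begin{thm}\label{thm:torus}
Let $\gamma>0$, $\beta\geq0$ and $s<-1$. For any choice of signs, as $N\to\infty$:
\begin{enumerate}
\item $Z_{\beta,\gamma,N}\to Z_{\beta,\gamma}$;
\item under $\nu_{\beta,\gamma,N}$, the vorticity $\omega^N$ converges in law on $X^s$ to a field $\omega$ with law $\mu_{\beta,\gamma}$;
\item under $\nu_{\beta,\gamma,N}$, the Hamiltonian $H$ converges in law to $\wE(\omega)$, jointly with $\omega^N$.
\end{enumerate}
\end{thm}

\subsection{Heat Flow and the Sine-Gordon Transformation}

Fix $K\geq1$ and $a\geq0$; later $a$ will be $\beta/(\gamma N)$. Let $\zeta_1,\dots,\zeta_K$ be independent standard Gaussian variables, with expectation $\EG$. For $t\geq0$, the field $F_t(x)=\sum_{k\leq K}\lambda_k^{-1/2}e^{-\lambda_kt/2}\zeta_k\phi_k(x)$ has covariance
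\begin{equation*}
V_t(x,y)=\sum_{k\leq K}\lambda_k^{-1}e^{-\lambda_kt}\phi_k(x)\phi_k(y),
\end{equation*}
which goes from $V_0=G_K$ to $V_\infty=0$. For $\lambda\geq1$ we have $\lambda^{-1}\leq2\int_0^1e^{-\lambda r}dr$. Thus \eqref{spectral} gives, for $t>0$ and uniformly in $K$ and $x$,
\begin{equation}\label{variance}
V_t(x,x)\leq2\int_0^1\frac{dr}{t+r}=2\log\Big(1+\frac1t\Big)=:v(t).
\end{equation}

Consider the bounded random function $u_t$ and its space average $m_t$,
\begin{equation*}
u_t(x)=\exp\pa{\imm\sqrt a\,F_t(x)+\frac a2V_t(x,x)},\qquad m_t=\int_Du_t(x)\,dx.
\end{equation*}
For a complex number $z$, write $z^{(+1)}=z$ and $z^{(-1)}=\bar z$. The formula for the characteristic function of a Gaussian variable gives, for any signs $\tau_1,\dots,\tau_n$, the sine-Gordon identity
\begin{equation}\label{sg}
\exp\Big(-a\sum_{1\leq i<j\leq n}\tau_i\tau_jV_t(x_i,x_j)\Big)=\EG\prod_{j=1}^nu_t^{(\tau_j)}(x_j).
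\end{equation}

Let $n\geq2$ be even and define $\Phi(t)=\EG|m_t|^n$. Since $\EG m_t=1$, Jensen's inequality gives $\Phi(t)\geq1$. H\"older's inequality then shows that $\Phi$ dominates all lower moments:
\begin{equation}\label{lower}
\EG|m_t|^p\leq\Phi(t)^{p/n}\leq\Phi(t),\qquad0\leq p\leq n.
\end{equation}

\subsection{A Differential Inequality for Partition Functions}

The following proposition is the core of the paper.

\begin{prop}\label{prop:key}
For every $t>0$,
\begin{equation}\label{diffineq}
|\Phi'(t)|\leq a\binom n2e^{-t}\big(e^{av(t)}-1\big)\,\Phi(t).
\end{equation}
In particular, if $a\leq1/4$, then $\log\Phi(0)\leq8a^2\binom n2$.
\end{prop}

\begin{proof}
Choose signs $\tau_1,\dots,\tau_n$ with sum zero. Integrating \eqref{sg}, we see that $\Phi$ is the partition function of a neutral system:
\begin{equation*}
\Phi(t)=\int_{D^n}\exp\Big(-a\sum_{i<j}\tau_i\tau_jV_t(x_i,x_j)\Big)dx_1\cdots dx_n.
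\end{equation*}
As $V_t$ is a finite sum of bounded terms, $\Phi$ is smooth on $[0,\infty)$ and $\Phi(\infty)=1$. Differentiate under the integral sign and use \eqref{sg} again:
\begin{equation*}
\Phi'(t)=a\sum_{i<j}\tau_i\tau_j\sum_{k\leq K}e^{-\lambda_kt}\,\EG\Big[\big\langle\phi_k,u_t^{(\tau_i)}\big\rangle\big\langle\phi_k,u_t^{(\tau_j)}\big\rangle\prod_{l\neq i,j}m_t^{(\tau_l)}\Big].
\end{equation*}
The $\phi_k$ are real and $\lambda_k\geq1$, so
\begin{equation*}
|\Phi'(t)|\leq a\binom n2e^{-t}\,\EG\Big[|m_t|^{n-2}\sum_{k\leq K}|\brak{\phi_k,u_t}|^2\Big].
\end{equation*}
Now $\brak{\phi_k,u_t}=\brak{e_k,u_t-m_t}$, and $|u_t(x)|^2=e^{aV_t(x,x)}\leq e^{av(t)}$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_{k\leq K}|\brak{\phi_k,u_t}|^2\leq\norm{u_t-m_t}_2^2=\norm{u_t}_2^2-|m_t|^2\leq e^{av(t)}-|m_t|^2.
\end{equation}
The last expectation is therefore at most $e^{av(t)}\EG|m_t|^{n-2}-\Phi(t)$, and \eqref{lower} with $p=n-2$ gives \eqref{diffineq}.

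If $a\leq1/4$, convexity in $a$ gives $e^{av(t)}-1\leq4a(\sqrt{1+1/t}-1)\leq4a/\sqrt t$. Hence
\begin{equation*}
\log\Phi(0)=-\int_0^\infty\frac{\Phi'(t)}{\Phi(t)}dt\leq4a^2\binom n2\int_0^\infty\frac{e^{-t}}{\sqrt t}dt=4\sqrt\pi\,a^2\binom n2\leq8a^2\binom n2.\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor:bound}
If $\beta\geq0$ and $N\geq4\beta/\gamma$, then $\EE_Ne^{-\beta H[G^0]}\leq e^{8\beta^2/\gamma^2}$ for any choice of signs.
\end{cor}

\begin{proof}
Take $a=\beta/(\gamma N)\leq1/4$, and let $n$ be the even one of $N$ and $N+1$, so that $\binom n2\leq N^2$. By \eqref{sg}, \eqref{lower} and Proposition \ref{prop:key},
\begin{equation*}
\EE_Ne^{-\beta H[G_K]}=\EG\prod_{j=1}^Nm_0^{(\sigma_j)}\leq\EG|m_0|^N\leq\Phi(0)\leq e^{8\beta^2/\gamma^2}.
\end{equation*}
By \eqref{isometry}, $H[G_K]\to H[G^0]$ almost everywhere along a subsequence, and Fatou's lemma concludes the proof.
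\end{proof}

\subsection{Proof of the Limit Theorem}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}, $\beta=0$]
The positions are independent and uniform, and $\omega$ has law $\mu_\gamma$. Let $\Pi_K$ be the projection of $X^s$ on $e_1,\dots,e_K$. We have
\begin{equation*}
\brak{\omega^N,e_k}=\sum_{i=1}^N\xi_i\phi_k(x_i),\qquad H[G_K]=\frac12\sum_{k\leq K}\lambda_k^{-1}\Big(\brak{\omega^N,e_k}^2-\frac1{\gamma N}\sum_{i=1}^N\phi_k(x_i)^2\Big).
\end{equation*}
For fixed $K$, the vector $(\brak{\omega^N,e_k})_{k\leq K}$ is a sum of independent centred vectors of size $O(N^{-1/2})$. Its covariance is $\gamma^{-1}\brak{\phi_k,\phi_l}$, whatever the signs. Lindeberg's theorem and the law of large numbers show that $(\Pi_K\omega^N,H[G_K])$ converges in law to $(\Pi_K\omega,E_K(\omega))$.

As $K\to\infty$, the latter pair tends in mean square to $(\omega,\wE(\omega))$. The former tends in mean square to $(\omega^N,H)$ uniformly in $N$, by \eqref{isometry} and because $\EE_N\norm{\omega^N-\Pi_K\omega^N}_{X^s}^2\leq\gamma^{-1}\sum_{k>K}k^s$. Testing against bounded Lipschitz functions, we conclude that $(\omega^N,H)$ converges in law to $(\omega,\wE(\omega))$ on $X^s\times\R$.
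\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}, $\beta>0$]
Let $f$ be bounded and continuous on $X^s\times\R$. Under the product measure, the variables $f(\omega^N,H)e^{-\beta H}$ converge in law, by the case $\beta=0$. Their second moments are at most $\norm{f}_\infty^2Z_{2\beta,\gamma,N}$, which is bounded for large $N$ by Corollary \ref{cor:bound}. Hence their means converge, and by Lemma \ref{lem:gaussian}
\begin{equation*}
Z_{\beta,\gamma,N}\int f(\omega^N,H)\,d\nu_{\beta,\gamma,N}\longrightarrow\int f(\omega,\wE)\,e^{-\beta\wE}d\mu_\gamma=Z_{\beta,\gamma}\int f(\omega,\wE)\,d\mu_{\beta,\gamma}.
\end{equation*}
The choice $f=1$ gives (1). Dividing by the partition functions gives (2) and (3).
\end{proof}

\section{The Case of the Sphere}\label{sec:sphere}

Let $D=\Sph^2$ be the unit sphere of $\R^3$, and let $G(x,y)=-\frac1{2\pi}\log|x-y|+c$ be the Green function, with $c$ chosen so that $G$ has zero average. Let $(e_k)$ be the real spherical harmonics of degrees $\ell\geq1$, orthonormal for the probability measure $dx$. Then \eqref{green} holds with $\lambda_k=4\pi\ell(\ell+1)$, where $4\pi$ is the area of the sphere, and $X^s=\dot H^s(\Sph^2)$.

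\begin{thm}
Theorem \ref{thm:torus} holds on $\Sph^2$.
\end{thm}

\begin{proof}
Only \eqref{heat} has to be checked. By the addition formula, the squares of the harmonics of degree $\ell$ add up to $2\ell+1\leq3\ell$. The interval $[(\ell-1)\ell,\ell(\ell+1)]$ has length $2\ell$, so
\begin{equation*}
\sum_{k\geq1}e^{-\lambda_kt}e_k(x)^2=\sum_{\ell\geq1}(2\ell+1)e^{-4\pi\ell(\ell+1)t}\leq\frac32\int_0^\infty e^{-4\pi ty}dy=\frac3{8\pi t}\leq\frac1{4t}.\qedhere
\end{equation*}
\end{proof}

\section{The Case of a Planar Domain}\label{sec:domain}

Let $D\subset\R^2$ be a bounded domain with smooth boundary and area $|D|$, and let
\begin{equation*}
G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y)
\end{equation*}
be its Dirichlet Green function. Let $(e_k)$ be the Dirichlet eigenfunctions, orthonormal for $dx$, and let $\lambda_k$ be $|D|$ times the corresponding eigenvalues, so that \eqref{green} holds. By the maximum principle, the Dirichlet heat kernel $p^D_t$ is at most the heat kernel of the plane (see for instance \cite{davies}). Hence
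\begin{equation*}
\sum_{k\geq1}e^{-\lambda_kt}e_k(x)^2=|D|\,p^D_{|D|t}(x,x)\leq\frac1{4\pi t},
\end{equation*}
and \eqref{heat} holds too. All of Section \ref{sec:torus} therefore applies to the Hamiltonian $H[G^0]$, and it remains to compare it with the physical one.

\subsection{Neutral Ensembles and Their Limit}

The Hamiltonian of vortices in $D$ is
\begin{equation}\label{hamdomain}
H=\sum_{i<j}\xi_i\xi_jG(x_i,x_j)+\frac12\sum_{i=1}^N\xi_i^2g(x_i,x_i),
\end{equation}
and from now on $Z_{\beta,\gamma,N}$ and $\nu_{\beta,\gamma,N}$ are defined with this $H$. We assume \emph{neutrality}, $\sum_i\sigma_i=0$, so that $\omega^N=\sum_i\xi_i\delta_{x_i}$. The objects $\mu_{\beta,\gamma}$, $\wE$ and $Z_{\beta,\gamma}$ are those of Lemma \ref{lem:gaussian}. Put
\begin{equation*}
\bar g=\int_Dg(x,x)\,dx,\qquad\bar G=\int_{D^2}G(x,y)\,dxdy,\qquad\kappa=\frac{\bar g-\bar G}{2\gamma}.
\end{equation*}
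For $s<-1$, the space $H^s(D)$ is the dual of $H_0^{-s}(D)$. The latter embeds continuously in the domain of the power $(-\Delta)^{-s/2}$ of the Dirichlet Laplacian, so convergence in $X^s$ implies convergence in $H^s(D)$.

\begin{thm}\label{thm:domain}
Let $\gamma>0$, $\beta\geq0$ and $s<-1$, and assume neutrality. As $N\to\infty$:
\begin{enumerate}
\item $Z_{\beta,\gamma,N}\to e^{-\beta\kappa}Z_{\beta,\gamma}$;
\item under $\nu_{\beta,\gamma,N}$, the vorticity $\omega^N$ converges in law on $X^s$, hence on $H^s(D)$, to a field $\omega$ with law $\mu_{\beta,\gamma}$;
\item under $\nu_{\beta,\gamma,N}$, the variable $H-\kappa$ converges in law to $\wE(\omega)$, jointly with $\omega^N$.
\end{enumerate}
\end{thm}

\begin{rmk}
This contains Theorem 4.2 and Corollary 4.8 of \cite{GR}, up to two corrections of normalisation. First, the factor in (1) and the centring in (3) are printed there as $e^{\beta\bar g}$ and $\bar g$. The value $\kappa$ is forced: by \eqref{decomposition} below, under the product measure $H$ has mean $\kappa$ and bounded variance, while $\wE$ is centred. Second, \cite{GR} describes $\mu_{\beta,\gamma}$ both by the density $Z_{\beta,\gamma}^{-1}e^{-\beta\wE}$ and by a covariance involving $(\gamma-\beta\Delta)^{-1}$. The density is what the limit theorem produces, and the covariance that corresponds to it is \eqref{covariance}, in every geometry.
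\end{rmk}

\subsection{The Contribution of the Boundary}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Let $h(x)=\int_DG(x,y)\,dy$, so that
\begin{equation*}
G(x,y)=G^0(x,y)+h(x)+h(y)-\bar G.
\end{equation*}
Neutrality gives $\sum_{j\neq i}\xi_j=-\xi_i$. Inserting both facts in \eqref{hamdomain}, we find
\begin{equation}\label{decomposition}
H=H[G^0]+\frac1{\gamma N}\sum_{i=1}^N\psi(x_i),\qquad\psi(x)=\frac12g(x,x)-h(x)+\frac12\bar G,
\end{equation}
and $\int_D\psi\,dx=\gamma\kappa$. The function $g(\cdot,y)$ is harmonic, with boundary values $\frac1{2\pi}\log|\cdot-y|$. The maximum principle yields
\begin{equation*}
\frac1{2\pi}\log\dist(y,\partial D)\leq g(x,y)\leq\frac1{2\pi}\log\diam D.
\end{equation*}
The upper bound and $G\geq0$ show that $h$ is bounded. It follows that $e^{|\psi(x)|}\leq C_D\dist(x,\partial D)^{-1/(4\pi)}$, which is integrable on $D$.

Under the product measure, the last term of $H$ in \eqref{decomposition} tends to $\kappa$ in probability. By the first part of Section \ref{ssec:proof}, $(\omega^N,H)$ then converges in law to $(\omega,\wE(\omega)+\kappa)$, with $\omega$ of law $\mu_\gamma$.

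Next, let $b=\beta/\gamma$ and $N\geq8b$. By the Cauchy--Schwarz inequality, Corollary \ref{cor:bound} and Jensen's inequality,
\begin{equation*}
Z_{\beta,\gamma,N}\leq\pa{\EE_Ne^{-2\beta H[G^0]}}^{1/2}\pa{\int_De^{-2b\psi/N}dx}^{N/2}\leq e^{16b^2}\pa{\int_De^{-\psi}dx}^b.
\end{equation*}
So \eqref{goal} holds for every $\beta\geq0$. The second part of Section \ref{ssec:proof}, with $\wE+\kappa$ in place of $\wE$, completes the proof.
\end{proof}

\begin{rmk}
It is enough to assume that $q_N=\sum_i\xi_i$ tends to $0$. The right-hand side of \eqref{decomposition} then acquires the term $q_N\sum_i\xi_i(h(x_i)-\bar G)+q_N^2\bar G/2$. Under the product measure this term tends to $0$ in $L^2$, and by Hoeffding's lemma each of its exponential moments is bounded in $N$. One more use of the Cauchy--Schwarz inequality gives \eqref{goal}. Finally, $\sum_i\xi_i\delta_{x_i}$ differs from its centred version by the constant $q_N$.
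\end{rmk}

\section{Concluding Remarks: Cancellation and Collapse}\label{sec:remarks}

The derivative of $\Phi$ is a sum of about $n^2/2$ terms, each with a coefficient $a$ of order $1/n$, so each term must be shown to be $O(1/n)$ relative to $\Phi$. This gain comes from \eqref{bessel}, which has a simple meaning for the particle system. The quantity $\EG[\norm{u_t}_2^2|m_t|^{n-2}]$ is the partition function with two opposite vortices placed at the same point. Such a pair does not interact with the others. It contributes a factor at most $e^{av(t)}=1+O(a)$, at fixed $t>0$, and leaves a system of $n-2$ vortices, whose partition function is at most $\Phi(t)$. Because the $\phi_k$ have zero average, the leading term $\Phi(t)$ is subtracted exactly.

The same inequality detects the collapse of dipoles. On the torus, \eqref{variance} and \eqref{diffineq} also hold with $v(t)=\sum_k\lambda_k^{-1}e^{-\lambda_kt}$, which equals $\frac1{4\pi}\log\frac1t+O(1)$ as $t\to0$. The coefficient in \eqref{diffineq} is then integrable exactly when $a<4\pi$, so $Z_{\beta,\gamma,N}$ is finite for all $N>\beta/(4\pi\gamma)$. This threshold is sharp when both signs are present, since a dipole of length $r$ has Gibbs weight of order $r^{-a/(2\pi)}$.

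The argument needs $\beta\geq0$, because $|u_t|$ is deterministic only when the exponent $\imm\sqrt aF_t$ is imaginary. For negative temperatures we refer to \cite{grotto26,DGRatt}. It also needs $v(t)$ to grow at most logarithmically, and so it does not recover the results of \cite{DGR,WZ} on repulsive Riesz gases.

\end{document}
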